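# MINIJETS WITH PARTON RESCATTERINGS AND CORRELATIONS OF ALL ORDERS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The known closed expressions for the semi-hard cross section $\sigma_H$ with correlated partons discard parton rescatterings. We keep all rescatterings and allow correlations of every order, generated by independent clusters of partons and by event-by-event fluctuations. We give an explicit eikonal and prove that it reproduces $\sigma_H$ with a relative error which is bounded uniformly in the parton densities. The error vanishes with the elementary interaction probability or, for smooth profiles, with the ratio of the partonic cross section to the hadronic area. The result covers every admissible distribution with two-body correlations only. In a Gaussian model we find $\sigma_H$ at high energy up to vanishing terms. Rescatterings lower it by a constant which does not depend on the strength of the interaction.

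## 1. Introduction

The rate of double parton collisions is usually expressed through an effective cross section. For two identical processes, each with inclusive cross section $\sigma_S$,

$$\sigma_D={\sigma_S^2\over 2\sigma_{eff}},\tag{1.1}$$

and CDF found $\sigma_{eff}\simeq14.5$ mb [1]. The same partonic structure determines $\sigma_H$, the cross section for events with at least one collision above the minijet threshold. If partons are uncorrelated and none of them collides twice, one has [2]

$$\sigma_H=\int d^2\beta\,\bigl[1-e^{-T(\beta)}\bigr],\qquad T(\beta)=\int D_A(u)\,\hat\sigma(u,v)\,D_B(v)\,du\,dv .\tag{1.2}$$

Here $u$ and $v$ denote the momentum fraction and the transverse position of a parton of hadron $A$ and of hadron $B$. The one-body densities are $D_A$ and $D_B$, the latter displaced by the impact parameter $\beta$. The function $\hat\sigma(u,v)\in[0,1]$ is the probability of a hard interaction.

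Calucci and Treleani [3] noticed that Eq.(1.2), with the measured $\sigma_{eff}$, accounts for only about half of the inelastic cross section, and attributed the difference to correlations. Their starting point, which rests on the AGK cutting rules and which we adopt, is

$$\sigma_H=\int d^2\beta\,\sigma_H(\beta),\qquad \sigma_H(\beta)=1-\Bigl\langle\prod_{i,j}\bigl[1-\hat\sigma(u_i,v_j)\bigr]\Bigr\rangle ,\tag{1.3}$$

where the average runs over the configurations of both hadrons. They summed Eq.(1.3) into an exponential of open and closed chains after two simplifications. All correlations beyond the two-body one were set to zero, and all terms in which a parton collides more than once were removed. Later work, including a treatment of superposed Poissonians, retains the second simplification [4]. Rescatterings have been included in average numbers of collisions [5] and, in part, in Appendix A of [3].

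Eq.(1.3) also has the form of the Glauber amplitude for two nuclei. In that problem the tree diagrams have been summed, but their sum violates unitarity at large density [6]. All diagrams have been summed for a contact interaction acting in independent transverse cells [7]. To our knowledge neither approach comes with a bound on its error.

In probability theory, the average in Eq.(1.3) is the probability that a random graph has no edge. Janson's inequality bounds it from one side [8], and cumulant expansions determine it under sparseness conditions [9]. The leading term of its logarithm has recently been found for locally tree-like graphs, in a regime where the probability is exponentially small [10]. The size of $\sigma_H$, however, is set by the impact parameters where this probability is of order one. As we shall see, the mean number of collisions per parton is not bounded there.

In the present paper we remove both simplifications of [3]. Section 2 encloses Eq.(1.3) between explicit bounds, which merge when the interaction is weak or short-ranged, whatever the densities. Section 3 uses them to solve a Gaussian model at high energy. Section 4 treats the two-body correlation.

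## 2. General formalism and bounds on the semi-hard cross section

A multiparton distribution is described by ${\cal Z}[J]=\langle\prod_iJ(u_i)\rangle$. The correlations $C_n$ are the coefficients of ${\cal F}=\ln{\cal Z}$:

$${\cal F}[1+J]=\int DJ+\sum_{n\ge2}{1\over n!}\int C_n(u_1\dots u_n)J(u_1)\dots J(u_n).\tag{2.1}$$

We consider hadrons made of independent clusters. A cluster $c$ is any finite set of partons, and clusters have a Poisson distribution with an arbitrary finite positive intensity $\mu(dc)$:

$${\cal F}[J]=\int\mu(dc)\Bigl[\prod_{u\in c}J(u)-1\Bigr].\tag{2.2}$$

Clusters of $k$ partons generate correlations up to order $k$, with no restriction on their range or on their dependence on the momentum fractions. More general states are added at the end of this section.

Two clusters interact with probability

$$K(c,c')=1-\prod_{u\in c,\;v\in c'}\bigl[1-\hat\sigma(u,v)\bigr].\tag{2.3}$$

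The opacities which they see, and their sum, are

$$\Omega_B(c)=\int\mu_B(dc')K(c,c'),\qquad \Omega_A(c')=\int\mu_A(dc)K(c,c'),\qquad \Omega=\Omega_B(c)+\Omega_A(c').\tag{2.4}$$

We define

$$\chi(\beta)=\int\mu_A(dc)\,\mu_B(dc')\,K(c,c')\,h(\Omega),\qquad h(z)={1-e^{-z}\over z},\qquad \sigma_\chi=\int d^2\beta\,\bigl(1-e^{-\chi}\bigr).\tag{2.5}$$

The meaning of $\chi$ is seen by giving each cluster collision a random label in $[0,1]$. A collision with label $t$ precedes all those with which it shares a participant with probability $e^{-t\Omega}$. Thus $\chi$ is the mean number of such leading collisions. They are mutually disconnected, and every semi-hard event contains at least one. This is the declumping idea of Poisson approximation [11].

Two parameters control the accuracy. The first is any number $\epsilon\in(0,1]$ with $K\le\epsilon$, and we write $\bar\epsilon=\epsilon(2-\epsilon)$. The second is

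$$\eta=\sup_{c_*,c_*'}\;{1\over2\chi}\int\mu_A\,\mu_B\,K\,h(\Omega)\,\bigl[K(c_*,c')+K(c,c'_*)\bigr]\le\epsilon .\tag{2.6}$$

It measures the chance that a given cluster hits a participant of a typical leading collision.

Let $\Delta=\sigma_H(\beta)-(1-e^{-\chi})$, where $\sigma_H(\beta)$ is the full expression (1.3). **Our main result is that, for all $\mu_A$, $\mu_B$ and $\hat\sigma$,**

$$\Delta\ge0,\tag{2.7a}$$

$$\sigma_H(\beta)\le1-(1-\bar\epsilon\chi)_+^{1/\bar\epsilon},\tag{2.7b}$$

$$\Delta\le\eta\,\chi\,\sigma_H(\beta),\tag{2.7c}$$

$$\Delta\le\int\mu_A\,\mu_B\,K\,\bigl[h(\Omega)-h(2\Omega)\bigr].\tag{2.7d}$$

Here $(\cdot)_+$ is the positive part. Eq.(2.7a) is the form taken here by the inequality of Janson, Łuczak and Ruciński [8], whose proof also proceeds by interpolation. The new content lies in the three opposite bounds, which require no limit on densities or opacities.

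To derive them, put

$$P_t[\mu_A,\mu_B]=\Bigl\langle\prod_{i,j}\bigl[1-tK(c_i,c'_j)\bigr]\Bigr\rangle,\qquad 0\le t\le1 .$$

Then $P_0=1$, $P_t>0$ and $P_1=1-\sigma_H(\beta)$. We use two identities which follow term by term from the Poisson weights [12]:

$$\Bigl\langle\sum_iG(c_i;\hbox{other clusters})\Bigr\rangle_\mu=\int\mu(dc)\,\bigl\langle G(c;\hbox{all clusters})\bigr\rangle_\mu,$$

$$\Bigl\langle G\prod_i\bigl[1-f(c_i)\bigr]\Bigr\rangle_\mu=e^{-\int\mu f}\,\langle G\rangle_{\mu(1-f)} .$$

Differentiation in $t$ singles out one pair $(c,c')$, to which we apply the first identity. The second then absorbs the factors which join $c$ and $c'$ to the remaining clusters. The result is exact:

$$-{dP_t\over dt}=\int\mu_A(dc)\,\mu_B(dc')\,K(c,c')\,e^{-t\Omega}\,Q_t(c,c'),\tag{2.8}$$

$$Q_t(c,c')=P_t\bigl[\mu_A\,(1-tK(\cdot,c')),\;\mu_B\,(1-tK(c,\cdot))\bigr].\tag{2.9}$$

The states in Eq.(2.9) are obtained from the original ones by deleting clusters independently. A cluster $c_i$ of $A$ is deleted with probability $tK(c_i,c')$, and a cluster $c'_j$ of $B$ with probability $tK(c,c'_j)$. Deletion can only remove collisions, so $Q_t\ge P_t$.

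Define $\chi_t$ by $\chi_{t=0}=0$ and $d\chi_t/dt=\int\mu_A\mu_BKe^{-t\Omega}$, so that $\chi_{t=1}=\chi$. Integrating the derivative of $e^{\chi_t}P_t$ gives

$$\Delta=\int_0^1dt\;e^{\chi_t-\chi}\int\mu_A\,\mu_B\,K\,e^{-t\Omega}\,(Q_t-P_t).\tag{2.10}$$

This proves Eq.(2.7a).

For Eq.(2.7b), average over $A$ first. With $W=\int\mu_A(dc)\{1-\prod_j[1-tK(c,c'_j)]\}$ and $0\le z\le1$, Jensen's inequality gives

$$P_t[z\mu_A,\mu_B]=\langle e^{-zW}\rangle_B\le\langle e^{-W}\rangle_B^{\,z}=P_t[\mu_A,\mu_B]^{\,z}.$$

The same holds with $A$ and $B$ exchanged. No deletion probability exceeds $\epsilon$, and therefore

$$Q_t\le P_t\bigl[(1-\epsilon)\mu_A,(1-\epsilon)\mu_B\bigr]\le P_t^{(1-\epsilon)^2}=P_t^{1-\bar\epsilon}.$$

Eq.(2.8) now gives $-dP_t^{\bar\epsilon}/dt\le\bar\epsilon\,d\chi_t/dt$. Hence $P_1^{\bar\epsilon}\ge1-\bar\epsilon\chi$, which is Eq.(2.7b).

For the last two bounds we use $e^{\chi_t-\chi}\le1$ in Eq.(2.10). Give each pair $(i,j)$ an independent number $U_{ij}$, uniform in $[0,1]$, and say that it collides at stage $t$ if $U_{ij}<tK(c_i,c'_j)$. Then $Q_t-P_t$ is the probability that there is a collision at stage $t$ before the deletion and none after it.

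This event requires at least one deletion. The number of deleted clusters is Poissonian with mean $t\Omega$, so $Q_t-P_t\le1-e^{-t\Omega}$. Integration over $t$ gives Eq.(2.7d).

Finally, let ${\cal E}$ be the event that there is a collision at stage 1. Its probability is $\sigma_H(\beta)$. On ${\cal E}$, let $(c_*,c'_*)$ be the pair with the smallest ratio $U_{ij}/K(c_i,c'_j)$. If any pair collides at stage $t$, this one does, and one of its two members must then be deleted. Consequently

$$Q_t-P_t\le t\,\bigl\langle{\bf 1}_{\cal E}\,[K(c_*,c')+K(c,c'_*)]\bigr\rangle .$$

The pair $(c_*,c'_*)$ does not depend on $t$, $c$ or $c'$. Since $e^{-t\Omega}$ decreases with $t$, one has $\int_0^1te^{-t\Omega}dt\le h(\Omega)/2$. Eq.(2.7c) follows from the definition (2.6).

We now integrate over $\beta$. Eq.(2.7b) and the elementary inequality (A.1) give

$$\sigma_\chi\le\sigma_H\le(1+1.3\,\epsilon)\,\sigma_\chi .\tag{2.11}$$

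Appendix A shows that the term of order $\epsilon$ in Eq.(2.7b) cannot be reduced below $2/3$ of its value. The choice $\epsilon=1$ is always allowed and gives $\sigma_H(\beta)\le\min(1,\chi)$. Thus $\sigma_H\le{e\over e-1}\sigma_\chi$ even for black partons and clusters of unlimited size.

The interaction need not be weak if its range is short. Suppose that $K$ is translation invariant, and that $\ln\mu_A$ and $\ln\mu_B$ change by at most $|\zeta|/R$ when a cluster is displaced by $\zeta$. For uncorrelated partons this includes exponential profiles and those given by a dipole form factor. Let $\sigma_*$ be the largest integrated cross section between two clusters. Appendix B shows that $\eta\le\eta_0$ at every $\beta$, and that for $\eta_0\le1$

$$\Bigl[1-\eta_0\ln{e\over\eta_0}\Bigr]\sigma_H\le\sigma_\chi\le\sigma_H,\qquad\eta_0={9\sigma_*\over2\pi R^2}.\tag{2.12}$$

For a weak interaction, the result can be written directly in terms of the correlations. Suppose that $\Sigma(c,c')=\sum_{u\in c,v\in c'}\hat\sigma(u,v)$ never exceeds $\epsilon\le1$. For clusters of at most $k$ partons one may take $\epsilon=k^2\sup\hat\sigma$. Let $\chi_0$ be the expression (2.5) with $\Sigma$ in place of $K$, and put

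$$\omega_B(u)=\int\hat\sigma(u,v)D_B(v)\,dv,\qquad\omega_A(v)=\int D_A(u)\hat\sigma(u,v)\,du .$$

The opacity of a cluster is now the sum of those of its partons. Writing $h(\Omega)=\int_0^1e^{-t\Omega}dt$ and using Eq.(2.2), one finds

$$\chi_0=\int_0^1dt\int{\cal D}_A^t(u)\,\hat\sigma(u,v)\,{\cal D}_B^t(v)\,du\,dv,\qquad{\cal D}^t_A(u)=J(u){\delta{\cal F}_A\over\delta J(u)}\bigg|_{J=e^{-t\omega_B}},\tag{2.13}$$

and symmetrically for ${\cal D}_B^t$. Through Eq.(2.1), the attenuated density ${\cal D}^t$ contains every $C_n$ linearly.

Since $1-e^{-\Sigma}\le K\le\Sigma$, we have $(1-\epsilon/2)\Sigma\le K\le\Sigma$. Replacing $K$ by $\Sigma$ increases $\sigma_H$, and Eq.(2.11) applies to the kernel $\Sigma$. Moreover $\chi\ge(1-\epsilon/2)\chi_0$, because $h$ is decreasing. By concavity of $1-e^{-\chi}$,

$$\Bigl(1-{\epsilon\over2}\Bigr)\sigma_{\chi_0}\le\sigma_H\le(1+1.3\,\epsilon)\,\sigma_{\chi_0}.\tag{2.14}$$

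Two extensions enlarge the class of states. First, the number of clusters in a hadron may be fixed to $n$, the clusters being independent and identically distributed. Relative to the Poissonian case with the same intensity, this multiplies $\sigma_H$ by a factor between $1$ and $1+0.65/n$ (Appendix A).

Second, Eq.(1.3) is linear in the distribution of each hadron. Eqs.(2.11), (2.12) and (2.14) therefore hold for any statistical mixture of states which satisfy their hypotheses, with $\sigma_\chi$ or $\sigma_{\chi_0}$ replaced by its average. Eq.(2.11) thus covers multichannel eikonals, negative binomial multiplicities, and Poissonian partons grouped in hot spots at random positions.

## 3. An explicit case: Gaussian densities at high energy

Let $y=\ln(1/x)$ and $Y=\ln(s/4p_t^2)$, where $p_t$ is the minijet threshold. For $0\le y,y'\le Y$ we take

$$D_A=\xi_A\,{n\,e^{\lambda y}\over\pi R^2}\,e^{-{\bf b}^2/R^2},\qquad D_B=\xi_B\,{n\,e^{\lambda y'}\over\pi R^2}\,e^{-({\bf b}'-\beta)^2/R^2},$$

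$$\hat\sigma=\epsilon\;\Theta(Y-y-y')\;e^{-({\bf b}-{\bf b}')^2/r^2}.\tag{3.1}$$

The positive constants $n$, $\lambda$, $R$, $r$ and $\epsilon\le1$ are fixed. At given $\xi_A$ and $\xi_B$ the partons are Poissonian. The factors $\xi_A$ and $\xi_B$ fluctuate independently, with mean one and with finite $\langle\xi^2\rangle$ and $\langle|\ln\xi|\rangle$. A Gamma distribution, for example, produces correlations of all orders.

Define

$$S=2R^2+r^2,\qquad\rho={r^2\over S},\qquad\theta={1+\rho\over2}<1 .$$

In this section $T$, $\omega_A$ and $\omega_B$ denote the values at $\xi_A=\xi_B=1$. Gaussian integration gives

$$T=\kappa\,e^{-\beta^2/S},\qquad\kappa=\epsilon n^2\rho\int_0^Yz\,e^{\lambda z}dz,\qquad\sigma_S=\pi S\kappa,\qquad\sigma_{eff}={2\pi S\over\langle\xi_A^2\rangle\langle\xi_B^2\rangle}.\tag{3.2}$$

We show that, **with all rescatterings included and for any $\epsilon$, as $Y\to\infty$,**

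$$\sigma_H=\pi S\Bigl[\ln\kappa+\gamma+\langle\ln\xi_A\rangle+\langle\ln\xi_B\rangle-\ln\Bigl(1+{2R^2\over r^2}\Bigr)\Bigr]+o(1),\tag{3.3}$$

where $\gamma$ is Euler's constant. Without rescatterings one has $\sigma_H(\beta)=\langle1-e^{-\xi_A\xi_BT}\rangle$, which gives Eq.(3.3) without the last logarithm.

At fixed $\xi_A$ and $\xi_B$, Eq.(2.5) reads

$$\chi=\xi_A\xi_B\,T\;{\rm E}\,h(\Omega),\qquad\Omega=\xi_B\omega_B+\xi_A\omega_A .$$

Here ${\rm E}$ is the average with the normalized weight $D_A\hat\sigma D_B$. Put

$${\bf b}=(1-\theta)\beta+{\bf p},\qquad{\bf b}'=\theta\beta+{\bf p}',\qquad z=y+y',\qquad q=y/z .$$

Under this weight, $({\bf p},{\bf p}')$ is a centred nondegenerate Gaussian whose distribution depends on neither $\beta$ nor $Y$. The variable $q$ is uniform in $[0,1]$, and $z$ has density proportional to $ze^{\lambda z}$ in $[0,Y]$. These three sets of variables are independent. With $a=\epsilon n\rho/(\lambda\theta)$, the opacities are

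$$\omega_B=a\,\bigl(e^{\lambda(Y-y)}-1\bigr)\Bigl({T\over\kappa}\Bigr)^{\theta}\exp{2{\bf p}\cdot\beta-{\bf p}^2/\theta\over S},$$

$$\omega_A=a\,\bigl(e^{\lambda(Y-y')}-1\bigr)\Bigl({T\over\kappa}\Bigr)^{\theta}\exp{-2{\bf p}'\cdot\beta-{\bf p}'^2/\theta\over S}.\tag{3.4}$$

Let $Y\to\infty$ at fixed $T$, that is, at the edge of the interaction region. Then $\ln\kappa=\lambda Y+O(\ln Y)$ and $\beta=O(\sqrt Y)$, while $Y-z$ stays bounded in probability. Hence, in probability,

$${\ln\omega_B\over\lambda Y}\to1-q-\theta,\qquad{\ln\omega_A\over\lambda Y}\to q-\theta .\tag{3.5}$$

Both limits are negative when $1-\theta<q<\theta$, an interval of length $\rho$. In this central window $\Omega\to0$. Outside it one of the two partons meets a black target, and $\Omega\to\infty$.

The function $h$ is bounded, with $h(0)=1$ and $h(\infty)=0$. It follows that ${\rm E}\,h(\Omega)\to\rho$ and ${\rm E}\,h(2\Omega)\to\rho$. The right-hand side of Eq.(2.7d) therefore tends to zero, and

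$$\sigma_H(\beta)\to1-e^{-\rho\,\xi_A\xi_BT}.\tag{3.6}$$

Using $d^2\beta=\pi S\,dT/T$, we write for $\kappa\ge1$

$${\sigma_H\over\pi S}-\ln\kappa=\Bigl\langle\int_0^\kappa{dT\over T}\,\bigl[\sigma_H(\beta)-\Theta(T-1)\bigr]\Bigr\rangle_{\xi}.\tag{3.7}$$

Appendix C justifies taking the limit inside the integral and the average. The integral tends to $\gamma+\ln(\rho\,\xi_A\xi_B)$, which proves Eq.(3.3).

However weak the interaction, only the fraction $\rho$ of the mean number of collisions is effective at the edge. The rest comes from rare partons of large $x$, each of which collides many times. Rare configurations are known to play a similar role in dipole scattering [13]. The correction in Eq.(3.3) grows without limit as $r\to0$, so the high-energy limit cannot be exchanged with the point-like limit used in [3].

## 4. Two consequences for the two-body correlation

When $C_n=0$ for $n>2$, Eq.(2.1) can be rearranged as

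$${\cal F}[J]=\int\mu_1\,(J-1)+{1\over2}\int C(u,u')\,\bigl[J(u)J(u')-1\bigr],\qquad\mu_1=D-\int C\,du' .$$

By a theorem of Newman and of Milne and Westcott [14], this defines a probability distribution if and only if

$$C(u,u')\ge0,\qquad\int C(u,u')\,du'\le D(u).\tag{4.1}$$

Sufficiency is clear from Eq.(2.2). For necessity, the exclusive one-parton distribution is ${\cal Z}[0]\,\mu_1$, so $\mu_1\ge0$. Positivity also implies $|{\cal Z}[J]|\le{\cal Z}[|J|]$. Take $J=L$ on a set $E$, $J=-L$ on a disjoint set $E'$, and $J=0$ elsewhere. Letting $L\to\infty$ gives $\int_{E\times E'}C\ge0$.

The first consequence is that **every admissible state of the class studied in [3] is a cluster state**, made of single partons and pairs. Eqs.(2.7) apply to all of them, for any correlation length. If $\hat\epsilon=\sup\hat\sigma\le1/4$, Eq.(2.14) holds with $\epsilon=4\hat\epsilon$ and

$${\cal D}^t_A(u)=e^{-t\omega_B(u)}\Bigl[D_A(u)-\int C_A(u,u')\,\bigl(1-e^{-t\omega_B(u')}\bigr)du'\Bigr].\tag{4.2}$$

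Eqs.(2.13) and (4.2) replace the chain series of [3]. A nonzero correlation which integrates to zero, such as the second example in Section 4 of [3], violates Eq.(4.1). It can occur only together with higher correlations.

As an illustration take $C=gDD$, a mean number $N$ of partons in each hadron, and a constant $\hat\sigma=\hat\epsilon$. Eq.(4.1) requires $0\le f\le1$, where $f=gN$. With $\omega=\hat\epsilon N$ and $T=\hat\epsilon N^2$,

$$\chi_0=T\,\bigl[(1-f)^2h(2\omega)+2f(1-f)\,h(3\omega)+f^2h(4\omega)\bigr].\tag{4.3}$$

The disconnected sum for this case, Eq.(4.3) of [3], contains the factor $(1-g^2T^2)^{-1/2}$. It diverges at $f\omega=1$, which lies within the admissible range. Our expression is regular there and retains the accuracy (2.14).

The second consequence is that **rescatterings cannot be neglected in comparison with a purely two-body correlation**. To second order in the interaction,

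$$\chi_0=T-{1\over2}\Bigl[\int D_A\,\omega_B^2+\int C_A\,\omega_B\,\omega_B+(A\leftrightarrow B)\Bigr]+\dots\tag{4.4}$$

The second term in the bracket is the open chain kept in [3]. The first is the rescattering term dropped there. From Eq.(4.1) and $2\omega(u)\omega(u')\le\omega(u)^2+\omega(u')^2$ one obtains

$$0\le\int C_A\,\omega_B\,\omega_B\le\int D_A\,\omega_B^2 .\tag{4.5}$$

The closed chain of the same order obeys

$$\int C_A(u,u')\,\hat\sigma(u,v)\,\hat\sigma(u',v')\,C_B(v,v')\le\hat\epsilon\,T ,$$

as one sees by bounding $\hat\sigma(u',v')$ by $\hat\epsilon$ and using Eq.(4.1) again. The double scattering cross section is built from the two-body densities $DD+C$, and therefore

$$2\sigma_D\le\int d^2\beta\;T^2+\int d^2\beta\,\Bigl[\int D_A\,\omega_B^2+\int D_B\,\omega_A^2\Bigr]+\hat\epsilon\,\sigma_S .\tag{4.6}$$

A purely two-body correlation can thus raise $\sigma_D$ by at most the rate of rescatterings plus $\hat\epsilon\sigma_S/2$.

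## 5. Concluding discussion

For independent clusters and their mixtures, the semi-hard cross section with all rescatterings is given by an eikonal in which each collision carries the weight $(1-e^{-\Omega})/\Omega$. The relative error is at most $1.3\,\epsilon$. For smooth profiles it is also at most $\eta_0\ln(e/\eta_0)$. Neither bound deteriorates as the number of partons grows.

One qualitative conclusion of [3] survives. In Section 3, fluctuations reduce $\sigma_{eff}$ by an arbitrary factor and leave the leading logarithm of $\sigma_H$ unchanged. The constant term, however, is lowered both by fluctuations and by rescatterings. When rescatterings are rare and $\hat\epsilon\sigma_S\ll\sigma_D$, Eq.(4.6) shows that a sizeable reduction of $\sigma_{eff}$ requires correlations beyond the two-body one.

The results concern Eq.(1.3), which does not describe changes of a parton's state between successive collisions. Repulsive correlations are covered only insofar as they arise from a fixed number of clusters. We have not estimated the rate at which the limit (3.3) is approached. At accessible energies one should use Eq.(2.5) with its bounds.

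## Appendix A

For $0<\delta\le1$ and $w\ge0$,

$$0\le e^{-w}-(1-\delta w)_+^{1/\delta}\le\delta\,w^2e^{-w}\le0.65\,\delta\,(1-e^{-w}).\tag{A.1}$$

The first inequality follows from $1-\delta w\le e^{-\delta w}$. For the second, if $\delta w\le1$, Bernoulli's inequality gives

$$e^w(1-\delta w)^{1/\delta}\ge(1-\delta^2w^2)^{1/\delta}\ge1-\delta w^2 .$$

If $\delta w>1$, then $\delta w^2>1$ and the claim is immediate. The third holds because the maximum of $w^2/(e^w-1)$ is $0.647\ldots$ Taking $\delta=\bar\epsilon\le2\epsilon$ and $w=\chi$ gives Eq.(2.11).

Now let $A$ contain exactly $n$ independent clusters, each with distribution $\mu_A/n$. At a given configuration of $B$, the probability of no collision is $(1-W/n)^n$ instead of $e^{-W}$, where $W$ is defined as in Section 2 with $t=1$. Eq.(A.1) with $\delta=1/n$ gives the factor between $1$ and $1+0.65/n$. The state of $B$ is arbitrary, so the argument can be applied to each hadron in turn.

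To test Eq.(2.7b), take Poissonian partons with mean number $N$ in each hadron and $\hat\sigma=\epsilon$. The first three factorial cumulants of the number of pairs are $N^2$, $2N^3$ and $8N^4$. At fixed $N$,

$$-\ln P_1=\epsilon N^2-\epsilon^2N^3+{4\over3}\epsilon^3N^4+O(\epsilon^4),\qquad\chi=\epsilon N^2-\epsilon^2N^3+{2\over3}\epsilon^3N^4+O(\epsilon^4).$$

The difference is ${2\over3}\epsilon\chi^2$ to leading order, while Eq.(2.7b) allows $\epsilon\chi^2$.

## Appendix B

Label a cluster by its centre ${\bf b}$ and its internal variables $\alpha$. We assume $|\nabla_{\bf b}\ln\mu_{A,B}({\bf b},\alpha)|\le1/R$ and put $\sigma_*=\sup_{\alpha,\alpha'}\int d^2b\,K$. For clusters of at most $k$ partons, $\sigma_*$ is at most $k^2$ times the largest partonic cross section.

Displace $c$ and $c'$ together by $\zeta$. The kernel $K$ is unchanged, while $\mu_A$, $\mu_B$ and $\Omega$ each change by a factor between $e^{-|\zeta|/R}$ and $e^{|\zeta|/R}$. The function $h$ is decreasing, and $h(wz)\ge h(z)/w$ for $w\ge1$. Hence the marginal $\pi({\bf b},\alpha)$ in $c$ of the normalized weight $\mu_A\mu_BKh(\Omega)/\chi$ satisfies

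$$\pi({\bf b}+\zeta,\alpha)\ge e^{-3|\zeta|/R}\,\pi({\bf b},\alpha).$$

Integration over $\zeta$ gives

$$\pi({\bf b},\alpha)\le{9\over2\pi R^2}\int d^2b'\,\pi({\bf b}',\alpha).$$

Therefore $\int\pi(c)K(c,c'_*)\,dc\le9\sigma_*/2\pi R^2=\eta_0$ for every $c'_*$. The other term in Eq.(2.6) is bounded in the same way, so $\eta\le\eta_0$.

Where $\chi\le\ln(1/\eta_0)$, Eq.(2.7c) gives $\Delta\le\eta_0\ln(1/\eta_0)\,\sigma_H(\beta)$. Elsewhere $1-e^{-\chi}\ge1-\eta_0\ge(1-\eta_0)\,\sigma_H(\beta)$. In both cases $\Delta\le\eta_0\ln(e/\eta_0)\,\sigma_H(\beta)$, and integration over $\beta$ gives Eq.(2.12).

## Appendix C

We bound the integrand of Eq.(3.7) independently of $Y$. For $T<1$ we use $\sigma_H(\beta)\le\chi\le\xi_A\xi_BT$.

For $1\le T<\kappa$, consider the event

$${\bf p}\cdot\beta\le0\le{\bf p}'\cdot\beta,\qquad y,\,y'\ge(1-\theta)Y .$$

The transverse condition has a positive probability, which is independent of $\beta$ by rotational invariance. The longitudinal condition is independent of it and has a probability tending to $\rho$. For large $Y$ the event therefore has probability at least some constant $c_1>0$.

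For large $Y$ one also has $\kappa\ge e^{\lambda Y}$, so on this event Eq.(3.4) gives $\omega_A,\omega_B\le aT^\theta$. Since $h(z)\ge1/(1+z)$,

$$\chi\ge m\,T^{1-\theta},\qquad m={c_1\,\xi_A\xi_B\over1+a(\xi_A+\xi_B)} .$$

By Eq.(2.7a), $1-\sigma_H(\beta)\le\exp(-mT^{1-\theta})$.

The two majorants, integrated with $dT/T$, give at most

$$\xi_A\xi_B+{1+|\ln m|\over1-\theta}.$$

This has a finite average under the assumptions of Section 3, and dominated convergence applies.
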